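# Selfish-Robust Multi-Player Bandits with Arbitrary Heterogeneous Rewards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study multi-player bandits in which the players are selfish and value the arms differently. Boursier and Perchet obtained an approximate Nash equilibrium with logarithmic regret when all players' means are nearly equal, and left the general case open. We present a protocol that achieves this for arbitrary means, with less feedback. Its main component is a punishment that needs no knowledge of who deviated or of what the deviator values. When the means are common and the number of players is known, the protocol also resists coalitions of every size. A lower bound shows that its dependence on the horizon and the reward gap is optimal.

## I. Introduction

Wireless devices increasingly share spectrum with no controller to assign them channels. Each device must learn which channels work well at its own location while avoiding the others. The standard model is the multi-player bandit, in which $M$ players repeatedly choose among $K$ arms and players who choose the same arm receive nothing [2]. Most algorithms for it assume obedience, although the devices belong to different owners who may gain by reprogramming them.

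Boursier and Perchet [1] asked for learning algorithms that are also approximate Nash equilibria. They showed that when the means differ across players, no such algorithm can learn the welfare-maximizing assignment. They therefore adopted Random Serial Dictatorship (RSD) [3] as the benchmark. Their algorithm RSD-GT has logarithmic regret against it, provided that all players' means lie within factors $1\pm\delta$ of a common vector, for a known $\delta$ with
$$\Big(\frac{1+\delta}{1-\delta}\Big)^2\Big(1-\frac1K\Big)^{M-1}<1 .$$
This forces $\delta<\frac{M-1}{4(K-1)}$. Whether a robust algorithm exists for general means was left open.

The obstacle is punishment. Honest players can detect tampering, but they cannot tell who tampered and can no longer trust their communication. In [1], they respond by jamming the arms that are good for themselves, which works only if the deviator shares their tastes. Jamming uniformly does not work either, since a deviator who sits on his favorite arm is rarely hit when $K\gg M$.

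Our punishment controls frequencies instead of payoffs. We give a rule that each honest player runs alone, using only her own collisions. It ensures that, up to an additive constant, a deviator succeeds on each arm in at most a $1/M$ fraction of the rounds. Whatever his means are, he then earns at most the average of his $M$ best arms, and RSD gives him at least that much.

Using this rule, we construct a protocol for arbitrary means whose regret and incentive to deviate are both logarithmic in the horizon $T$. Its regret has the same gap-dependent term $MK\log T/\Delta^2$ as that of RSD-GT. It is also stable in the sense of [1]: a player who harms another must bear a proportional loss.

Section II states the problem. Section III gives the protocol and proves its guarantees. Section IV applies it to coalitions, and Section V proves the lower bound. Section VI discusses earlier work and Section VII concludes.

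**Notation:** We write $[n]=\{1,\dots,n\}$ and $H_T=\sum_{t\le T}1/t$. The $k$-th largest entry of a vector $m$ is $m_{(k)}$. Norms are Euclidean. Except in Section V, $O(\cdot)$ hides only absolute constants.

## II. Problem Formulation

A heterogeneous multi-player bandit consists of

1. a horizon $T$ and a set $[K]$ of arms, both known to the players,
2. $M$ players, $2\le M\le K$, who do not know $M$ and have neither identifiers nor shared randomness,
3. for each player $j$ and arm $k$, an IID sequence $X^j_k(1),X^j_k(2),\dots$ in $[0,1]$ with unknown mean $\mu^j_k$, all sequences being independent.

In each round the players pull arms simultaneously. A player $j$ who is alone on arm $k$ in round $t$ receives $X^j_k(t)$. Otherwise she *collides* and receives $0$. She observes her reward and whether she collided. In [1], a colliding player also observes the sample that she lost, but we do not need this.

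### A. Strategies and rewards

A strategy maps a player's own past pulls and observations to a distribution over arms. A *protocol* is a single strategy used by every player. We denote by $U_j(\boldsymbol S)$ the expected total reward of player $j$ under the strategy profile $\boldsymbol S$.

### B. The benchmark

We assume that the gap
$$\Delta:=\min_j\ \min_{k\le\min\{M,K-1\}}\big(\mu^j_{(k)}-\mu^j_{(k+1)}\big)$$
is positive. The players do not know it.

In a *serial dictatorship*, the players are ordered and each in turn takes her best remaining arm. Let $v_j$ be the expected mean of player $j$'s arm when the order is uniformly random. The *RSD regret* of $\boldsymbol S$ is $\sum_j\big(Tv_j-U_j(\boldsymbol S)\big)$. We also write
$$\bar\mu_j:=\frac1M\sum_{k\le M}\mu^j_{(k)}.$$

### C. Robustness

The following definitions are from [1]. In both, the deviation $S'$ may depend on $M$ and on all the means.

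**Definition 1.** A profile $\boldsymbol S$ is an *$\varepsilon$-Nash equilibrium* if $U_j(S',\boldsymbol S_{-j})\le U_j(\boldsymbol S)+\varepsilon$ for all $j$ and $S'$.

**Definition 2.** A profile $\boldsymbol S$ is *$(\alpha,\varepsilon)$-stable* if for all $i,j,S'$ and $\ell\ge0$,
$$U_i(S',\boldsymbol S_{-j})\le U_i(\boldsymbol S)-\ell\quad\Longrightarrow\quad U_j(S',\boldsymbol S_{-j})\le U_j(\boldsymbol S)+\varepsilon-\alpha\ell .$$

### D. Protocol design problem

We seek a protocol that has logarithmic RSD regret on every instance with $\Delta>0$. It should also satisfy both definitions, with $\varepsilon$ logarithmic in $T$ and $\alpha>0$ independent of $T$.

## III. An Efficient and Selfish-Robust Protocol for Arbitrary Means

Let $L:=\lceil2\ln(KT)\rceil$, so that $H_T\le L$ and $e^{-L}\le(KT)^{-2}$. The protocol has an initialization followed by epochs $0,1,2,\dots$. Each epoch consists of a meeting and a play phase. A player who raises an *alarm* leaves this schedule and follows the guard rule from the next round until the end.

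### A. Initialization

*Counting.* For $15K^2L$ rounds, each player pulls uniformly from $[K]$. She estimates $M$ by the $m\in[K]$ for which $(1-1/K)^{m-1}$ is closest to her fraction of collision-free rounds. She uses this estimate in place of $M$ from then on.

*Ranking.* For $KL$ rounds, each player pulls uniformly from $[M]$ until her first collision-free pull. That arm becomes her *rank*, and she stays on it for the rest of these rounds. A player left without a rank raises an alarm.

### B. Meetings

Sending a bit from rank $r$ to rank $r'$ takes two rounds. The sender pulls arm $r'$ in the first round to send $0$, or in the second to send $1$. All other pulls are on the players' own rank arms. The receiver raises an alarm unless exactly one of her two pulls collides. A third party can add a collision but cannot remove one, so it cannot flip a bit unnoticed.

An *agreement* has two steps, each run over the ordered pairs of ranks in a fixed order. First, each player sends a string to every other player and computes a summary of all $M$ strings. Second, she sends her summary to every other player, and raises an alarm if she receives a summary different from her own.

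The players maintain a *table* that holds, for each rank, either a blank or an ordered list of $M$ distinct arms. An entry is encoded in $MK$ bits, and initially all entries are blank.

A player's samples are her rewards from collision-free play rounds. With $n$ samples of an arm, she forms the interval of radius $\sqrt{L/n}$ around their mean. She is *ready* if she has sampled every arm, and the interval of each of her $M$ empirically best arms lies strictly above those of all empirically worse arms.

A meeting proceeds as follows.

1. The players run an agreement on one bit each, with the logical OR as summary. A player's bit is $1$ if she is ready and her entry is blank.
2. If the OR is $1$, they run an agreement whose summary is the list of all $M$ strings, which becomes the new table. A player whose bit was $1$ sends her $M$ empirically best arms in order. Every other player sends her old entry. A player raises an alarm unless the new table is valid, keeps all the old lists and fills at least one blank.

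### C. Play

The play phase of epoch $e$ has $2^e$ *periods* of $M$ rounds each. In round $s$ of a period, arms are assigned to the ranks in the cyclic order $s,s+1,\dots,s-1$.

- A rank with a list is assigned the first unassigned arm on its list.
- A rank with a blank is assigned the unassigned arm that it was assigned least often in the earlier periods of this epoch. Ties go to the smaller index.

Every player can compute the whole assignment from the table. Exploration takes place within a player's own turn, so pretending to be undecided gives her no extra priority.

If round $t\in[T]$ is a play round, each player pulls her assigned arm, except that with probability
$$\rho_t:=\frac1{2(T-t+1)}$$
she *inspects*: she pulls the arm assigned to another rank, chosen uniformly. She raises an alarm if an inspection does not collide. She also raises one if she has collided in more than $3L$ play rounds in total.

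### D. The guard rule

Set
$$\gamma:=\frac1{60M},\qquad\kappa:=\frac\gamma K,\qquad\eta:=\frac{\gamma^3}{8MK^2},\qquad\psi(x):=(1-x)^M .$$
Let $\mathcal Q$ be the set of distributions on $[K]$ whose entries are all at least $\kappa$. A guard keeps a distribution $q\in\mathcal Q$, initially uniform. In each round she pulls an arm drawn from $q$, computes
$$g_k:=\psi(q_k)-\frac{1-q_k}{q_k}\,\mathbf 1\{\text{she pulled }k\text{ and did not collide}\},\qquad k\in[K],\tag{1}$$
and replaces $q$ by the Euclidean projection of $q+\eta g$ onto $\mathcal Q$.

Why should this work? The second term of (1) is an unbiased estimate of the probability that arm $k$ is empty. The first term is what that probability would be if all $M$ players used $q$. A guard therefore moves toward arms that are unexpectedly busy. All guards estimate the same probability, and $\psi$ is decreasing, so their distributions are drawn together without communication. This keeps them from mistaking one another for the deviator.

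**Theorem 1.** *Let $\Gamma:=(K/\Delta^2+K^2)L+K^9$, and let $\boldsymbol S$ be the profile in which every player follows the protocol. On every instance with $\Delta>0$:*

1. *$|U_j(\boldsymbol S)-Tv_j|=O(\Gamma)$ for every $j$. In particular, the RSD regret is $O(M\Gamma)$.*
2. *$\boldsymbol S$ is an $O(\Gamma)$-Nash equilibrium.*
3. *$\boldsymbol S$ is $\big(\frac{\Delta}{1200K},O(\Gamma)\big)$-stable.*

*Proof.* Suppose that $h\ge1$ *honest* players follow the protocol and $c=M-h$ *deviators* do not. The theorem needs only $c\le1$. For use in Section IV, the lemmas also allow $c>1$, in which case $M$ is given to the players and counting is skipped. We first analyze the guard rule.

**Lemma 1.** *Let $1\le c\le M-1$. Suppose that $h$ players follow the guard rule for $n$ rounds, starting from arbitrary points of $\mathcal Q$. The other $c$ players may choose their arms jointly, as any function of the entire past. Let $Y_k$ be the expected number of rounds in which arm $k$ is pulled by some deviator and by no guard. Then*
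$$Y_k\le(1-\kappa)\frac cM\,n+O(K^8).\tag{2}$$
*Consequently, for every $m\in[0,1]^K$ whose $M$ largest entries have average $\bar m$,*
$$\sum_km_kY_k\le(1-\kappa)\,c\,n\,\bar m+O(K^9).\tag{3}$$

*Proof.* Let $\beta:=h/M$. Fix a round, and condition on the past and on the deviators' current pulls. Let $q^i$ be the distribution of guard $i$, and let $\psi^i_k:=\psi(q^i_k)$. Let $x_k\in\{0,1\}$ indicate that a deviator pulls $k$. Define
$$P_k:=\prod_i(1-q^i_k),\qquad u_k:=P_k^{1/\beta},\qquad G_k:=u_k-(1-x_k)P_k .$$
Then $u_k$ is the geometric mean of the $h$ numbers $\psi^i_k$, and $Y_k=\mathbb E\sum_tx_kP_k$. By (1), the conditional mean of $g^i_k$ is $\psi^i_k-(1-x_k)P_k$. That is,
$$\mathbb E[g^i\mid\cdot\,]=G+(\psi^i-u).\tag{4}$$
Also $\mathbb E[\|g^i\|^2\mid\cdot\,]\le K+\sum_k1/q^i_k\le 2K^2/\gamma$.

*Step 1: two telescoping bounds.* Projection onto $\mathcal Q$ is nonexpansive. So for $z\in\mathcal Q$, one update increases $\|q^i-z\|^2$ by at most
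$$2\eta\langle g^i,q^i-z\rangle+\eta^2\|g^i\|^2 .$$
Likewise, it increases $\|q^i-q^l\|^2$ by at most
$$2\eta\langle g^i-g^l,q^i-q^l\rangle+\eta^2\|g^i-g^l\|^2 .$$
Squared distances in $\mathcal Q$ are at most $2$. Put $R:=1/\eta+4\eta nK^2/\gamma$. Summing over the rounds, and using (4) for the second bound, gives
$$\mathbb E\sum_t\langle g^i,z-q^i\rangle\le R,\qquad\quad\mathbb E\sum_t\langle\psi^i-\psi^l,\,q^l-q^i\rangle\le R.\tag{5}$$

*Step 2: disagreement among the guards costs little.* Fix an arm and drop its index. Let $y_i:=-\ln(1-q^i)$. Since $1-1/w\le\ln w$ for $w>0$,
$$\psi^i-u\le\psi^i\ln\frac{\psi^i}{u}=\frac Mh\,\psi^i\sum_l(y_l-y_i).$$
Therefore
$$\frac1h\sum_iq^i(\psi^i-u)\le\frac M{h^2}\sum_{i<l}(q^i\psi^i-q^l\psi^l)(y_l-y_i).$$
Each summand is symmetric in $i$ and $l$, so assume that $q^i\le q^l$. Then
$$q^i\psi^i-q^l\psi^l\le q^i(\psi^i-\psi^l)\le\psi^i-\psi^l .$$
Every entry of a point of $\mathcal Q$ is at most $1-\gamma/2$, so $0\le y_l-y_i\le\frac2\gamma(q^l-q^i)$. The summand is thus at most $\frac2\gamma(\psi^i-\psi^l)(q^l-q^i)$. We sum over arms, rounds and the at most $h^2/2$ pairs. The second bound in (5) gives
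$$\mathbb E\sum_t\frac1h\sum_i\langle\psi^i-u,\,q^i\rangle\le\frac{MR}\gamma.\tag{6}$$

*Step 3: a bound on $G_k$.* Let $z\in\mathcal Q$ put mass $1-\gamma$ on arm $k$ and spread the remaining mass $\gamma$ uniformly over $[K]$. The AM–GM inequality gives $\frac1h\sum_i\psi^i\ge u$ entrywise, and the entries of $G$ lie in $[-1,1]$. Hence
$$\frac1h\sum_i\langle G+\psi^i-u,\,z\rangle\ge G_k-2\gamma .$$
Let $\bar q:=\frac1h\sum_iq^i$. If $x_a=0$, then $G_a=u_a-P_a\le0$. If $x_a=1$, then $\bar q_aG_a\le\bar q_ae^{-M\bar q_a}\le1/(eM)$. At most $c$ arms have $x_a=1$, so
$$\langle G,\bar q\rangle\le\frac{1-\beta}e .$$
Now average the first bound in (5) over $i$, and substitute (4), (6) and the last two displays:
$$\mathbb E\sum_tG_k\le n\Big(\frac{1-\beta}e+2\gamma\Big)+\frac{2M}\gamma R=n\Big(\frac{1-\beta}e+3\gamma\Big)+\frac{2M}{\gamma\eta}.\tag{7}$$
The last term is $O(M^6K^2)=O(K^8)$.

*Step 4: from $G_k$ to $Y_k$.* Let $\lambda:=\min\{1,e\beta\}$ and $w:=\beta/(1-\beta)$. Put
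$$C:=\max_{u\ge0}\,(u^\beta-\lambda u)=(1-\beta)(\beta/\lambda)^w .$$
We claim that $x_kP_k\le\lambda G_k+C$. For $x_k=1$, this says $u_k^\beta-\lambda u_k\le C$. For $x_k=0$, it follows from $\lambda(P_k-u_k)\le P_k-\lambda u_k\le C$. Combining the claim with (7),
$$Y_k\le n\big(1-\beta-\sigma+3\lambda\gamma\big)+O(K^8),\qquad\sigma:=(1-\beta)\Big(1-\frac\lambda e-(\beta/\lambda)^w\Big).$$

We next show that $\sigma\ge\lambda/(15M)$. Note that $e^{-1/(e-1)}\in(0.55,0.56)$, and that both $\beta$ and $1-\beta$ are at least $1/M$.

- If $\beta\le1/e$, then $\lambda=e\beta$ and $w\le1/(e-1)$. Using $1-\beta=1/(1+w)$,
$$\sigma=(1-\beta)^2e^{-w}(e^w-1-w)\ge\frac{\beta^2e^{-w}}2\ge\frac{\beta^2}4\ge\frac{\lambda}{4eM}.$$
- If $\beta>1/e$, then $\lambda=1$. The function $\ln\beta^w=\frac{\beta\ln\beta}{1-\beta}$ has derivative $\frac{\ln\beta+1-\beta}{(1-\beta)^2}\le0$. Hence $\beta^w<0.56$, and $\sigma\ge(1-1/e-0.56)/M\ge1/(15M)$.

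Thus $\sigma\ge4\lambda\gamma$. Since $\lambda\ge1/K$, we obtain $Y_k\le n(1-\beta-\kappa)+O(K^8)$, which implies (2).

Finally, $P_k\le1-\kappa$ gives $\sum_kY_k\le(1-\kappa)cn$. Write
$$\sum_km_kY_k\le\sum_k\big(m_k-m_{(M)}\big)^+Y_k+m_{(M)}\sum_kY_k .$$
The first sum has at most $M$ nonzero terms. Applying (2) to them yields (3). $\square$

We say that initialization *succeeds* if every honest player has the correct $M$ and the honest players have distinct ranks.

**Lemma 2.** *Initialization succeeds with probability $1-O(1/T)$. Suppose that $c\le1$, and give the deviator, if there is one, the unused rank. Conditional on success, the cyclic order starting from a uniformly random rank is a uniformly random order of the players.*

*Proof.* Consider an honest player in a counting round. Conditional on the past and on the deviator's pull, she is collision-free with probability exactly $(1-1/K)^{M-1}$. The candidate values are at least $1/(eK)$ apart. By Hoeffding's inequality, her estimate is wrong with probability at most $2\exp(-15L/(2e^2))\le2e^{-L}$.

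In a ranking round, the other players cover at most $M-1$ of the $M$ arms. An unranked honest player therefore obtains a rank with probability at least $1/M$, and she fails in all these rounds with probability at most $e^{-L}$. Honest ranks are distinct because ranked players stay in place. A union bound gives the first statement.

During initialization, the honest players use the same rule and ignore their rewards. Permuting them changes neither the deviator's observations nor the event of success. Given success and the deviator's rank, they are therefore uniformly arranged on the remaining ranks. A uniform starting rank makes the deviator's position uniform as well. $\square$

Let $\tau$ be the first round in which an honest player raises an alarm. Let $\tau'$ be the round by which all honest players have raised one. Each is set to $T$ if the event does not occur or if initialization fails.

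After a successful initialization and up to round $\tau$, every bit sent between honest players is received correctly or triggers an alarm. By the second step of each agreement, the honest players thus share the same timetable and the same table in every play round $t\le\tau$, and the honest entries are as sent. We divide the rounds into three classes.

- A round is *regular* if initialization succeeded, it is a play round $t\le\tau$, and the table holds every honest player's true $M$ best arms in order.
- A round $t>\tau'$ is *guarded*.
- Every other round is *transient*.

Whether a round is regular is determined by the history before it.

**Lemma 3.** *The expected number of transient rounds is $O(\Gamma)$.*

*Proof.* Events of probability $O(1/T)$ contribute $O(1)$, so we may discard them. Initialization takes $O(K^2L)$ rounds.

Each player has at most $L$ epochs, and an agreement on the OR takes at most $4M^2$ rounds. She takes part in at most $M+1$ table agreements, since each one fills a blank or causes her alarm. Each of these takes at most $4K^5$ rounds. She therefore spends $O(K^2L+K^6)$ rounds in meetings, whatever the others do.

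Next consider the play rounds up to $\tau$. By Hoeffding's inequality and a union bound over players, arms and sample sizes, all honest intervals contain the true means with probability $1-O(1/T)$. On this event every honest list is correct. Moreover, a player with more than $16L/\Delta^2$ samples of every arm is ready.

Fix an epoch and an honest player whose entry is blank. Let $n_k$ count her assignments to arm $k$ in the completed periods of the epoch. Give arm $k$ the weight $e^{-n_k/M}$, and let $\Phi$ be the total weight. When she is in position $p$, only $p-1$ arms have been assigned, so her arm has at least the $p$-th largest weight. She takes each position once per period. The weights of her $M$ assignments in a period therefore sum to at least $M\Phi/K$.

Since $e^{-x/M}\le1-x/(2M)$ for $0\le x\le M$, each period multiplies $\Phi$ by at most $1-1/(2K)$. At the end of epoch $e$, we thus have
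$$n_k\ge\frac{M2^e}{2K}-M\ln K\qquad\text{for all }k .$$
Unless she raises an alarm, at most $3L$ of these assignments fail to give a sample. This is because an inspection that causes no alarm is itself a collision. She is therefore ready after the first epoch with
$$M2^e\ge2K\big(16L/\Delta^2+3L+M\ln K+1\big).$$
The next meeting enters her list or produces an alarm. As the play phases double in length, only $O(KL/\Delta^2+K^3)$ play rounds up to $\tau$ are transient.

It remains to bound $\tau'-\tau$. After round $\tau$ there is a guard, and she pulls every arm with probability at least $\kappa$. An honest player who has not yet raised an alarm therefore collides in each round with conditional probability at least $\kappa$. By the Chernoff bound, her next $\lceil8L/\kappa\rceil$ play rounds contain more than $3L$ collisions, except with probability $e^{-L}$. Adding her meetings and taking a union bound gives $\mathbb E[\tau'-\tau]=O(K^2L+K^6)$. $\square$

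Now let $c\le1$. For a regular round $t$, let $w_i(t)$ be the mean that player $i$ would get from the true serial dictatorship in that round's order. Let $V_i$ be the average of this mean over the $M$ cyclic orders, and set $V_i=\bar\mu_i$ if initialization fails.

A player in position $p$ gets at least her $p$-th best arm, so $V_i\ge\bar\mu_i$. Lemma 2 gives $\mathbb EV_i=v_i+O(1/T)$. Let $N$ be the number of regular rounds. They form complete periods, except possibly for the last one, so
$$\Big|\sum_{t\text{ regular}}w_i(t)-NV_i\Big|\le M.\tag{8}$$

**Rewards when nobody deviates.** Meetings cause no alarms. In a play round $t\le\tau$, a player collides only if she inspects or is inspected, which has probability at most $2\rho_t$. We have $\sum_t2\rho_t=H_T\le L$. By the exponential Markov inequality, she collides in more than $3L$ of these rounds with probability at most $e^{(e-1)L-3L}\le e^{-L}$.

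An inspection can fail only if its target is also inspecting. Such an alarm occurs in round $t$ with probability at most $M\rho_t^2$. Therefore
$$\mathbb E[T-\tau]\le\sum_t(T-t)M\rho_t^2+O(1)=O(ML).$$
With Lemma 3, this gives $\mathbb E[T-N]=O(\Gamma)$. In a regular round, player $i$ earns at least $w_i(t)-2\rho_t$ in conditional expectation. By (8),
$$U_i(\boldsymbol S)\ge Tv_i-O(\Gamma).\tag{9}$$

**Rewards when player $j$ deviates.** Fix $S'$ and write $U_i':=U_i(S',\boldsymbol S_{-j})$. Consider a regular round. Let $b$ be the arm assigned to the deviator's rank, let $a$ be his arm in the true serial dictatorship, and let $d$ be the arm he pulls. Call the round

- *faithful* if $d=b=a$,
- *misassigned* if $d=b\ne a$,
- *absent* if $d\ne b$.

Let $Z$, $A$ and $W$ be the expected numbers of misassigned, absent and guarded rounds, respectively.

The players ahead of the deviator are assigned their true serial dictatorship arms. So $a$ is his best arm among those left at his turn, and any other such arm has mean at most $w_j(t)-\Delta$ for him. An arm assigned to an honest player pays him only if that player inspects. Given the past and $d$, his expected reward is therefore at most
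$$w_j(t)+\rho_t-\Delta\,\mathbf 1\{\text{the round is misassigned}\}.$$
For the guarded rounds, apply (3) with $m=\mu^j$, conditionally on the history up to $\tau'$. Together with (8) and Lemma 3, this gives
$$U_j'\le\mathbb E[NV_j]-\Delta Z+(1-\kappa)\bar\mu_jW+O(\Gamma).$$
Since $\bar\mu_j\le V_j$, we have $\mathbb E[NV_j]+\bar\mu_jW\le T\,\mathbb EV_j$. Hence
$$U_j'\le Tv_j-\Delta Z-\kappa\bar\mu_jW+O(\Gamma).\tag{10}$$
Inequalities (9) and (10) prove the second statement. Taking $S'$ to be the protocol itself in (10) gives $U_j(\boldsymbol S)\le Tv_j+O(\Gamma)$, which completes the first.

**Stability.** In an absent round, an alarm is raised if exactly one honest player inspects $b$. This has probability
$$\rho_t\Big(1-\frac{\rho_t}{M-1}\Big)^{M-2}\ge\frac{\rho_t}2=\frac1{4(T-t+1)},$$
and in that case $\tau=t$. Summing over $t$ gives $\mathbb E[T-\tau]\ge(A-H_T)/4$. By Lemma 3, it follows that $A\le4W+O(\Gamma)$.

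In a faithful round, the whole assignment is the true serial dictatorship. An honest player $i$ then earns at least $w_i(t)-2\rho_t$ in conditional expectation. In every other round she earns at least $0$. By (8) and Lemma 3,
$$U_i'\ge Tv_i-Z-A-W-O(\Gamma)\ge U_i(\boldsymbol S)-(Z+5W)-O(\Gamma).$$
So $U_i'\le U_i(\boldsymbol S)-\ell$ implies $Z+5W\ge\ell-O(\Gamma)$.

The gaps give $\bar\mu_j\ge(M-1)\Delta/2\ge M\Delta/4$, and thus $\kappa\bar\mu_j\ge\Delta/(240K)$. With $\alpha:=\Delta/(1200K)$, inequalities (9) and (10) now yield
$$U_j'\le U_j(\boldsymbol S)-\alpha(Z+5W)+O(\Gamma)\le U_j(\boldsymbol S)-\alpha\ell+O(\Gamma).$$
The case $i=j$ of Definition 2 is immediate because $\alpha\le1$. $\blacksquare$

## IV. Application to Colluding Players

One operator may own several devices and care only about their total reward. Its devices can then share observations, coordinate their pulls and sacrifice one member for another. The guard rule does not depend on the number of deviators, so it handles this situation with no change. As noted in [1], several deviators can falsify the count of the players, so we assume here that $M$ is known.

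**Theorem 2.** *Suppose that all players have the same mean vector $\mu$, that $\Delta>0$, and that $M$ is known. Under the protocol with counting omitted, no coalition of any size can raise its total expected reward by more than $O(M\Gamma)$ through a joint deviation.*

*Proof.* Let $\bar\mu$ be the average of the $M$ best means, so that $v_j=\bar\mu$ for all $j$. By (9), it suffices to show that a coalition of size $c$ earns at most $cT\bar\mu+O(M\Gamma)$. This is clear for $c=M$, so let $c<M$.

Give the coalition the $c$ ranks that no honest player holds. In a regular round, let their positions in the order be $p_1<\dots<p_c$. An honest player in position $p$ is assigned one of the $p$ best arms. The $p_r-r$ honest players ahead of position $p_r$ therefore hold $p_r-r$ of the $p_r-1$ best arms. It follows that the $r$-th best arm not assigned to an honest player has mean at most $\mu_{(p_r)}$.

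Allowing for inspections, the coalition earns at most $\sum_r\mu_{(p_r)}+c\rho_t$ in conditional expectation. Each rank takes every position once per period, so the first term averages $c\bar\mu$ over a period.

By (3), the guarded rounds yield at most $c\bar\mu$ each, plus $O(K^9)$ in total. By Lemma 3, the transient rounds and an incomplete last period yield $O(c\Gamma)$. Adding these bounds proves the claim. $\blacksquare$

## V. The Dependence on the Gap Is Necessary

Could a robust protocol have regret of order $\log T/\Delta$, as in single-player bandits? The next theorem shows that it cannot. In this section, $O(\cdot)$ may depend on the instance.

**Theorem 3.** *Let $K=M=2$. Consider strategy profiles, one for each $T$, that on every Bernoulli instance with positive gap have RSD regret $O(\sqrt T)$ and are $O(\sqrt T)$-Nash equilibria. For every $\Delta\in(0,1/8]$, there is an instance with gap $\Delta$ on which the RSD regret is at least*
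$$\frac1{64}\Big\lfloor\frac{\ln T}{100\Delta^2}\Big\rfloor$$
*for all large $T$. This holds even if colliding players observe their samples.*

*Proof.* Give player 2 the means $(0,1/4)$ and player 1 the means $(1/2,y)$. Let the subscripts $-$, $+$ and $0$ refer to $y=1/2-\Delta$, $y=1/2+\Delta$ and $y=3/4+\Delta$, respectively. Let $N_k$ count the rounds in which player 1 is alone on arm $k$.

Let $\omega$ consist of player 1's private randomness and one sequence of samples for each arm, which she reads in order as she pulls that arm. Given $\omega$, the law of the play does not depend on $y$. Define
$$f(\omega):=\mathbb E\big[\tfrac12N_1+(\tfrac12+\Delta)N_2\ \big|\ \omega\big],\qquad f^*:=\sup_\omega f(\omega).$$
In instance $+$, player 1 earns $\mathbb E_+f$ by following her strategy. She earns $f(\omega)$ by running it on a fixed $\omega$ in place of her real samples. The equilibrium property therefore gives
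$$\mathbb E_+[f^*-f]=O(\sqrt T).\tag{11}$$

In instance $0$, RSD has welfare $3/4+\Delta/2$ per round. Let $n_0:=T-\mathbb E_0[N_1+N_2]\ge0$. The regret bound says that
$$\Delta\big(\mathbb E_0N_2-T/2\big)\ge\tfrac34n_0-O(\sqrt T).$$
Hence
$$f^*\ge\mathbb E_0f=\frac{T-n_0}2+\Delta\,\mathbb E_0N_2\ge\frac T2+\frac{\Delta T}2-O(\sqrt T).$$
By (11) and Markov's inequality,
$$\mathbb P_+\big(f\le T/2+\Delta T/4\big)=O(T^{-1/2}).\tag{12}$$

Let $n$ be the number of pulls of arm 2 by player 1, and let $m:=\lfloor\ln T/(100\Delta^2)\rfloor$. Obtain $\omega'$ from $\omega$ by keeping only the first $m$ samples of arm 2. The event $\{n>m\}$ depends on $\omega$ only through $\omega'$.

Let $\mathcal E$ be the set of $\omega'$ with $\mathbb P(n>m\mid\omega')\le1/8$. On $\mathcal E$, for large $T$,
$$f\le T/2+\Delta(m+T/8)\le T/2+\Delta T/4 .$$
So $\mathbb P_+(\mathcal E)=O(T^{-1/2})$ by (12).

The Kullback–Leibler divergence between the laws of $\omega'$ in instances $-$ and $+$ is
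$$2m\Delta\ln\frac{1+2\Delta}{1-2\Delta}\le11m\Delta^2\le0.11\ln T .$$
If $\mathbb P_-(\mathcal E)\ge1/2$, the data processing inequality would make this divergence at least $\frac14\ln T-O(1)$. That is impossible for large $T$. Thus $\mathbb P_-(\mathcal E)<1/2$, which gives $\mathbb P_-(n>m)\ge1/16$ and $\mathbb E_-n\ge m/16$.

In instance $-$, RSD has welfare $3/4$ per round, and no pair of pulls does better. A round in which player 1 pulls arm 2 has welfare at most $1/2$. The regret is therefore at least $m/64$. $\blacksquare$

In instance $-$, the better assignment exceeds the other by more than $1/4$ for every $\Delta$. Obedient players would have no need to resolve the small gap, so the factor $1/\Delta^2$ is a cost of incentives.

## VI. Related Work

The closest work is [1], which introduced selfish robustness, stability and RSD regret. It also showed that robustness and sublinear regret are incompatible when players observe only their rewards. Several parts of our protocol follow that paper: the robust initialization, the use of the fact that collisions can be added but not removed, the echoing of messages, the rotation through cyclic orders, random inspections and permanent punishment. Counting and ranking originate in [4], and communication through collisions in [5]. The new elements here are the guard rule with Lemma 1, exploration within a player's own turn, and the choice of inspection rate. Together they remove the restriction on the means. Reference [1] remarks that its algorithms tolerate several selfish players when $M$ is known, but its equilibrium notions concern a single deviator. Theorem 2 covers joint deviations with pooled rewards.

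The guard rule uses projected online gradient steps [6] and importance weighting [7]. Holding down an opponent with unknown payoffs through a vector of guarantees is an idea from Blackwell approachability [8], [9]. Limiting empirical frequencies is the principle of the quota mechanisms of [10] and of their repeated-game form in [11]. In our setting no single player can enforce the limits, and the punishers cannot communicate or recognize each other.

For obedient players, the optimal heterogeneous assignment can be learned [12], [13]. References [14] and [15] treat attackers whose aim is to cause damage. Strategic players have also been studied when colliding players share the reward [16], when players collaborate in exploration [17], and when they are active asynchronously [18]. A $\log T/\Delta^2$ lower bound for bandits in two-sided matching appears in [19]. Our change of measure is of the standard type [20], but the need to distinguish the two instances comes from the equilibrium condition. See [2] for a survey.

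## VII. Conclusion

We have shown that selfish players with arbitrary heterogeneous means can learn the random serial dictatorship allocation in a stable approximate equilibrium, with regret logarithmic in the horizon. The construction rests on a decentralized rule that caps the deviators' success frequency on every arm. The same rule protects against coalitions when the means are common, and the order $\log T/\Delta^2$ cannot be improved. We have not optimized the horizon-independent term $K^9$ or the absolute constants, which are large. It remains open whether the punishment can be made sequentially rational, and whether collision feedback can be replaced by observing only the samples and the rewards.
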